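\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}[1]{\medskip\centerline{\bf #1}\medskip}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Integrable Hamiltonian systems of hydrodynamic type in $3+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov, Moro and Sokolov classified two- and three-component integrable Hamiltonians of hydrodynamic type in $2+1$ dimensions, and conjectured that no non-trivial ones exist in $3+1$ dimensions. We disprove this conjecture. For the constant Poisson bracket of electrodynamics we classify the integrable systems which are neither birefringent nor triangular. Their densities correspond to two classes of integrable three-dimensional equations of Hirota type, and the generic ones are expressed via theta functions. We also give a four-component counterexample with a non-degenerate bracket.

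\bigskip
\noindent MSC: 35L65, 37K10, 37K25, 53C28.

\bigskip
\noindent Keywords: Hamiltonian Structures, Non-linear Electrodynamics, Self-duality, Dispersionless Lax Pairs, Hydrodynamic Reductions.
\end{abstract}

\section{Introduction}

A system of hydrodynamic type in $d+1$ dimensions is Hamiltonian if it has the form
$$
{\bf u}_t+Ph_{\bf u}=0,\qquad P^{ij}=\sum_{\alpha=1}^d\Big(g^{ij\alpha}({\bf u})\partial_\alpha+b^{ij\alpha}_k({\bf u})\,\partial_\alpha u^k\Big),
$$
where $h({\bf u})$ is a density and $P$ defines a Poisson bracket \cite{DN}. The bracket is non-degenerate if $\det(g^{ij\alpha}k_\alpha)\not\equiv0$.

For $d=2$, Ferapontov, Moro and Sokolov \cite{FMS} found all two- and three-component integrable densities for constant non-singular brackets. They form finite-dimensional families whose generic members involve elliptic functions. The remaining non-degenerate two-component brackets were treated in \cite{FOS}, and degenerate three-component brackets in \cite{Sav}. For $d=3$ the results of \cite{FMS} are negative: in the cases examined there, every integrable system is linear or decouples. This led to the conjecture \cite[Sect.~6]{FMS} that in $3+1$ dimensions a local bracket of hydrodynamic type and a local density never generate a non-trivial integrable system.

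We show that the conjecture is false, and that a classification of the same kind as in $2+1$ dimensions exists in $3+1$ dimensions. Our main object is the six-component system
\begin{equation}
B_t+{\rm curl}\,h_D=0,\qquad D_t-{\rm curl}\,h_B=0,
\label{max}
\end{equation}
generated by a density $h(B,D)$ and the constant bracket of electrodynamics. As usual, the Casimirs ${\rm div}\,B$ and ${\rm div}\,D$ are set equal to zero. We call (\ref{max}) \emph{non-birefringent} if its Fresnel quartic is the square of a non-degenerate quadratic form. Leaving aside the triangular systems defined in Sect.~3, we prove (Theorem 1) that such a system is integrable if and only if its density is equivalent to
\begin{equation}
h=a_1B_p+f(a_1,a_2,a_3),\qquad a_3=\frac{D_3}{B_3},\quad a_1=D_1-a_3B_1,\quad a_2=D_2-a_3B_2,
\label{h}
\end{equation}
where $p\in\{1,2\}$ and
\begin{equation}
u_{1p}=f(u_{13},u_{23},u_{33})
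\label{hir}
\end{equation}
is an integrable equation for a function $u(x^1,x^2,x^3)$. Integrable equations (\ref{hir}) were described in \cite{Pav,FHK}. The proof rests on a general result (Theorem 2) which lifts every integrable equation $g^{ij}(\nabla\psi)\psi_{ij}=0$ in three dimensions to an integrable system in four.

The two simplest cases lead to known equations. The choice $p=1$, $f=a_2-a_3^2/2$ gives Dunajski's anti-self-dual null-K\"ahler metrics \cite{Dun}, and $p=2$, $f=e^{a_3}$ gives scalar-flat K\"ahler metrics. Their symmetry reductions to the dKP and Boyer--Finley equations go back to \cite{Dun,LeB}, and their second order Lagrangians were noted in \cite{FPX}. To our knowledge the form (\ref{h}), the general family and its completeness are new.

The bracket of (\ref{max}) is degenerate, whereas those studied in \cite{FMS} are not. In Sect.~5 we therefore give a second counterexample, with four components, a non-degenerate bracket and no constraints. In all our examples the dispersion relation contains an irreducible quadric with multiplicity two. We make no claim about systems whose dispersion polynomial is irreducible.

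The notions of integrability are recalled in Sect.~2, and Sect.~3 contains a covariant form of (\ref{max}).

\section{Hydrodynamic reductions, half-flatness and Lax pairs}

All functions are complex analytic, and all statements are local near a generic point.

An $N$-component hydrodynamic reduction is a family of solutions ${\bf u}(R^1,\dots,R^N)$ whose phases $R^r$ satisfy commuting diagonal systems of hydrodynamic type. The test of \cite{FK}, which is the definition of integrability adopted in \cite{FMS}, asks that for every $N$ these reductions depend on $(d-1)N$ arbitrary functions of one variable.

Let $d=3$, and suppose that the dispersion relation defines a non-degenerate quadric $Q(k)=0$. Then each solution carries a conformal structure. Write $\Lambda^\pm$ for its self-dual and anti-self-dual two-forms, and $W^\pm$ for the two halves of its Weyl tensor. The decomposable elements $\pi$ of $\Lambda^+$ and $\Lambda^-$ are the two families of lines on the projective quadric, a covector $k$ lying on $\pi$ when $k\wedge\pi=0$. Conversely, three two-forms with a non-degenerate matrix of exterior products span $\Lambda^+$ for a unique conformal structure \cite{Urb}.

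Let $\omega(\lambda)$ be a quadratic parametrization of the decomposable self-dual forms, up to scale. A prime denotes $\partial_\lambda$, and $d$ is taken at fixed $\lambda$. The form $\omega'$ is non-degenerate, so there is a one-form $\gamma(\lambda)$ with
\begin{equation}
d\omega\equiv\gamma\wedge\omega'\pmod{\omega}.
\label{gam}
\end{equation}
Its restriction to $\ker\omega$ is unique. For a basis $V_1,V_2$ of $\ker\omega$ put
\begin{equation}
L_1=V_1-\gamma(V_1)\partial_\lambda,\qquad L_2=V_2-\gamma(V_2)\partial_\lambda.
\label{lax}
\end{equation}
If $e(\lambda)\wedge\omega=0$, then $de\wedge\omega=e\wedge d\omega$ and $e'\wedge\omega=-e\wedge\omega'$. Hence (\ref{gam}) says that $de-\gamma\wedge e'$ vanishes on $\ker\omega$ for all such $e$. Thus (\ref{lax}) is the unique lift of $\ker\omega$ with $[L_1,L_2]\in{\rm span}(L_1,L_2,\partial_\lambda)$, that is, the twistor distribution. It is involutive if and only if
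\begin{equation}
{\cal W}(\lambda)=(d\gamma-\gamma\wedge\gamma')\wedge\omega
\label{W}
\end{equation}
vanishes; this four-form does not depend on the choice of $\gamma$. By Penrose's theorem \cite{Pen}, ${\cal W}\equiv0$ if and only if $W^+=0$.

Following \cite{FKr,CK}, we call the system \emph{integrable} if one of $W^\pm$ vanishes on all solutions. For the appropriate orientation, (\ref{lax}) is then a dispersionless Lax pair. For the densities (\ref{h}) this requirement is stronger than the test by hydrodynamic reductions (Sect.~4.2).

\section{Transformation of the Hamiltonian system into covariant form}

Let $\Lambda$ be the six-dimensional space of constant two-forms in $x,y,z,t$, with the scalar product $F\wedge G=\la F,G\ra\,{\rm vol}$, where ${\rm vol}=dx\wedge dy\wedge dz\wedge dt$. Set $d{\bf x}=(dx,dy,dz)$, $dS=(dy\wedge dz,dz\wedge dx,dx\wedge dy)$ and
$$
F=B\cdot dS+(h_D\cdot d{\bf x})\wedge dt,\qquad G=D\cdot dS-(h_B\cdot d{\bf x})\wedge dt.
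$$
As $B,D$ vary, $(F,G)$ sweeps out a six-dimensional manifold $M\subset\Lambda\otimes{\mathbb C}^2$. The system (\ref{max}), with its constraints, becomes
$$
dF=dG=0,\qquad (F,G)\in M.
$$
We denote the differential on $M$ by $\delta$. Since $\la F,\delta G\ra=\delta(h-B\cdot h_B)$, the manifold $M$ is Lagrangian for the symplectic form $\Omega\big((F,G),(\tilde F,\tilde G)\big)=\la F,\tilde G\ra-\la\tilde F,G\ra$.

Let $k$ be a covector with $dt$-component $\tau$. The characteristic determinant of (\ref{max}) is $\tau^2\Delta(k)$, where $\Delta$ is the Fresnel quartic. For $\tau\ne0$ it equals, up to a non-vanishing factor, the determinant of the pairing $\Omega$ between the tangent space $T$ of $M$ and the Lagrangian subspace
$$
{\cal N}_k=\{(k\wedge\xi,\ k\wedge\eta):\ \xi,\eta\ \mbox{covectors}\}.
$$
The system is non-birefringent if $\Delta=Q^2$ with $Q$ non-degenerate. It is \emph{triangular} if some non-zero constant combination of $F$ and $G$ maps $M$ into a three-dimensional submanifold of $\Lambda$. That combination then satisfies a closed subsystem.

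\medskip
\noindent{\bf Equivalence transformations:} linear changes of $x,y,z,t$, constant invertible linear transformations of the pair $(F,G)$, and translations of $F$ and $G$ by constant forms.

\medskip
We need the following version of the Darboux theorem, which underlies the heavenly equations of Pleba\'nski \cite{Ple}.

\begin{lemma}
Let $F^i\wedge F^j=g^{ij}\nu$ for $i,j=1,2,3$, where $\nu$ is a volume form and $\det g\ne0$. Suppose that $F^1,F^2$ are closed and that $g^{11},g^{12},g^{22}$ are constant. Let $\Sigma^i\in\Lambda$ satisfy $\la\Sigma^i,\Sigma^j\ra=g^{ij}(o)$ at a point $o$. Then there are coordinates near $o$ in which $F^1=\Sigma^1$, $F^2=\Sigma^2$, $\nu={\rm vol}$ and $F^3(o)=\Sigma^3$.
\end{lemma}

\pf{Proof:}

The constant $2\times2$ block of $g$ is non-zero because $\det g\neq0$. If its rank is two, the pencil spanned by $F^1,F^2$ contains two closed decomposable forms with non-zero product. They can be written as $dx\wedge dy$ and $dz\wedge dt$. If its rank is one, the pencil is spanned by a form $dx\wedge dy$ and a symplectic form for which $x,y$ are in involution. The latter can be written as $dx\wedge dz+dy\wedge dt$. In both cases $F^1,F^2$ become constant. By Witt's theorem, $GL(4,{\mathbb C})$ is transitive on triples with proportional non-degenerate Gram matrices, so a linear change gives $F^i(o)=\Sigma^i$. The non-zero block then forces $\nu={\rm vol}$.

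\section{Integrable Hamiltonians in $3+1$ dimensions: six-component case}

Put $f_i=\partial f/\partial a_i$. The equation (\ref{hir}) has a non-degenerate symbol when $f_2\ne0$ (for $p=1$) or $f_3+f_1f_2\neq0$ (for $p=2$).

\begin{theorem}
Suppose that the equation (\ref{hir}) is non-degenerate and integrable by hydrodynamic reductions. Then the density (\ref{h}) generates a non-birefringent integrable system (\ref{max}). Conversely, every non-birefringent integrable system (\ref{max}) which is not triangular is equivalent to one of these.
\end{theorem}

\noindent{\bf Remark.} The integrability conditions for (\ref{hir}) express the third derivatives of $f$ through lower ones \cite{FHK}, so the moduli spaces are finite-dimensional. For $p=1$ the general solution depends on ten constants, and canonical forms were found by Pavlov \cite{Pav}. They include
$$
f=\frac{a_2}{a_1}+\frac16\chi(a_3)a_1^2,\qquad f=\ln a_2-\ln\theta_1(a_1,a_3)-\frac14\int\chi(a_3)\,da_3,
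$$
where $\chi$ solves the Chazy equation $\chi'''+2\chi\chi''=3(\chi')^2$, and the theta function is normalized as in \cite{Pav}. For $p=2$ the generic $f$ is expressed through a ratio of two Jacobi theta functions \cite{FHK,BFT}. An elementary example is $e^f=(e^{a_1}+e^{a_2})/(e^{a_1+a_2}-1)$. These formulae are not used in the proof.

\pf{Proof of Theorem 1:}

In Steps 1--3 we derive the form (\ref{h}). Step 4 reduces its integrability to Theorem 2, which is proved independently in Sect.~4.1.

\medskip
\noindent{\bf Step 1: the tangent spaces.} We claim that if $\Delta=Q^2$ then, for a suitable orientation and some $\ell\in{\mathbb C}^2\setminus0$,
\begin{equation}
T\cap(\Lambda\otimes\ell)=\Lambda^-\otimes\ell.
\label{T}
\end{equation}
(Compare the normal forms of linear non-birefringent media in \cite{FB}.)

Let $k$ be a generic point of the cone $Q=0$, and let $\kappa=(k\wedge\xi,k\wedge\eta)$ lie in $T\cap{\cal N}_k$. For a covector $\dot k$ put $\dot\kappa=(\dot k\wedge\xi,\dot k\wedge\eta)$. Then
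\begin{equation}
\Omega(\kappa,\dot\kappa)\,{\rm vol}=2\,\dot k\wedge k\wedge\xi\wedge\eta.
\label{var}
\end{equation}
We first find $\kappa\ne0$ with $k\wedge\xi\wedge\eta=0$.

If $\dim T\cap{\cal N}_k=1$, both kernels of the pairing of $T$ with ${\cal N}_k$ are spanned by $\kappa$. The derivative of $\Delta$ along $\dot k$ is then a non-zero multiple of $\Omega(\kappa,\dot\kappa)$. Since $\Delta=Q^2$, it vanishes for all $\dot k$, and so $k\wedge\xi\wedge\eta=0$.

If the dimension is at least two, extend $\kappa$ to a section of $T\cap{\cal N}_k$ over the cone. Its derivatives lie in $T$ and agree with $\dot\kappa$ modulo ${\cal N}_k$. Hence (\ref{var}) vanishes for $\dot k$ tangent to the cone. This confines $k\wedge\xi\wedge\eta$ to a fixed line. Its vanishing is therefore a single homogeneous quadratic equation on $T\cap{\cal N}_k$, which has a non-zero solution.

Such a vector has the form $\kappa=\pi\otimes\ell$, where $\pi$ is a line through $k$. It belongs to ${\cal N}_{\tilde k}$ for every $\tilde k$ on $\pi$, so $\pi$ lies on the quadric. As $k$ is generic, we obtain infinitely many lines from one family, which we call anti-self-dual. Distinct lines of one family satisfy $\la\pi,\tilde\pi\ra\ne0$, so the isotropy of $T$ forces their vectors $\ell$ to be proportional. Three of these lines span $\Lambda^-$, whence $\Lambda^-\otimes\ell\subset T$. If $T\cap(\Lambda\otimes\ell)$ had dimension four or more, it would meet every ${\cal N}_k$, giving $\Delta\equiv0$. This proves (\ref{T}).

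\medskip
\noindent{\bf Step 2: the structure of $M$.} After an equivalence we may write $\ell=(1,c)$, where $c$ is a function on $M$. Consider the $\Lambda$-valued one-form $\theta=\delta G-c\,\delta F$. By (\ref{T}) its kernel is ${\cal D}=\Lambda^-\otimes\ell$, and by the isotropy of $T$ its image is $\Lambda^+$. For sections $X,Y$ of ${\cal D}$, the relation $\delta\theta=-\delta c\wedge\delta F$ gives
$$
\theta([X,Y])=X(c)\,\delta F(Y)-Y(c)\,\delta F(X).
$$
The left side is self-dual and the right side is anti-self-dual, so both vanish. As $\delta F$ is injective on ${\cal D}$, it follows that ${\cal D}$ is integrable and that $c$ is constant on its leaves. So is $\beta=G-cF$, because $\delta\beta=\theta-F\delta c$.

If $c$ is constant, the system is triangular. Otherwise choose coordinates $a=(a_1,a_2,a_3)$ on the space of leaves with $a_3=c$, and write $\beta^i=\partial\beta/\partial a_i$, $\beta^{ij}=\partial\beta^i/\partial a_j$. Then $\theta=F^i\delta a_i$, where
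$$
F^1=\beta^1,\qquad F^2=\beta^2,\qquad F^3=F+\beta^3
$$
form a basis of $\Lambda^+$. The one-form
\begin{equation}
\la F,\delta G\ra-\tfrac12\delta\big(c\la F,F\ra\big)=\la F,\beta^i\ra\delta a_i+\tfrac12\la F,F\ra\delta a_3
\label{closed}
\end{equation}
is closed, so its coefficients depend on $a$ only. Hence so does the Gram matrix $g^{ij}=\la F^i,F^j\ra$. The system now reads
$$
dF=0,\qquad da_i\wedge F^i=0.
$$

\noindent{\bf Step 3: the linearized curvature.} Solutions with constant $a$ are closed triples with a constant Gram matrix, that is, hyper-K\"ahler structures. By Lemma 1 every hyper-K\"ahler metric occurs in this way. A non-flat one has $W^-\ne0$, so integrability means that $W^+=0$ on all solutions.

Let $\phi(\lambda)=\phi(\lambda,a)$ be a quadratic parametrization of the conic $g^{ij}\phi_i\phi_j=0$, and take $\omega=\phi_i(\lambda)F^i$. On solutions,
$$
d\omega=da_j\wedge\Big(\frac{\partial\phi_i(\lambda)}{\partial a_j}F^i+\phi_i(\lambda)\beta^{ij}\Big).
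$$
Fix a constant solution, a number $\mu$ and an anti-self-dual line $\pi$. This line meets $\omega(\lambda)$ at a point $e(\lambda)=k+(\lambda-\mu)l$, where $k\wedge l$ is proportional to $\pi$. In particular $k\wedge\omega(\mu)=0$.

Let $\zeta$ be a linear function with $d\zeta=k$, and put $\dot a=\phi(\mu)\zeta^2/2$. Then $d\dot a_i\wedge F^i=0$. Tangency to $M$ prescribes only the self-dual part of $\dot F$. A closed two-form with a given self-dual part exists locally: one takes $dd^*\Sigma$ with $\Sigma$ self-dual and solves a wave equation for $\Sigma$. Thus $\dot a$ extends to a solution of the linearized system. Since the constraints are linear, the Cauchy--Kovalevskaya theorem makes this solution tangent to a family of exact ones, with parameter $\epsilon$.

To first order in $\epsilon$ we have $\gamma=\epsilon\zeta\gamma_0$ and ${\cal W}=\epsilon\,k\wedge\gamma_0\wedge\omega$, where the constant one-form $\gamma_0$ satisfies
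$$
k\wedge\Psi\equiv\gamma_0\wedge\omega'\pmod\omega,\qquad \Psi\equiv\phi_i(\lambda)\phi_j(\mu)\beta^{ij}\pmod{\Lambda^+}.
$$
Multiplying the first relation by $e$ and using $e\wedge\omega'=-l\wedge\omega$, we get $e\wedge k\wedge\Psi=\gamma_0\wedge l\wedge\omega$. Therefore
$$
k\wedge\gamma_0\wedge\omega=(\lambda-\mu)\,\gamma_0\wedge l\wedge\omega=(\lambda-\mu)^2\,l\wedge k\wedge\Psi.
$$
This must vanish for all $\lambda,\mu,\pi$, which gives $\beta^{ij}\in\Lambda^+$.

The forms $\beta^1,\beta^2,\beta^{ij}$ are constant along a leaf of ${\cal D}$. The space $\Lambda^+$ is not, since the derivatives of $F^3$ along the leaf span $\Lambda^-$. Consequently all $\beta^{ij}$ lie in the plane $\Pi={\rm span}(\beta^1,\beta^2)$. So $\Pi$ is constant, and $\beta^3$ is constant modulo $\Pi$. After translating $F,G$ and changing the coordinates $a_1,a_2$, we may assume that $\beta=a_1F^1+a_2F^2$ with constant $F^1,F^2$. Writing the closed form (\ref{closed}) as $\delta f(a)$, we find that $M$ is given by
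\begin{equation}
G=a_1F^1+a_2F^2+a_3F,\quad \la F,F^1\ra=f_1,\quad\la F,F^2\ra=f_2,\quad\la F,F\ra=2f_3.
\label{M}
\end{equation}
The scalar product on $\Pi$ has rank $p=1$ or $p=2$. By a change of basis in $\Pi$ and a linear change of the independent variables we arrange that
\begin{equation}
F^2=dz\wedge dx,\qquad
F^1=\begin{cases}dy\wedge dz-dx\wedge dt,&p=1,\\ dy\wedge dz-dy\wedge dt,&p=2.\end{cases}
\label{F12}
\end{equation}

\noindent{\bf Step 4: the densities (\ref{h}).} Put $E=h_D$. Differentiating (\ref{h}) gives
$$
E_1=B_p+f_1,\qquad E_2=f_2,\qquad E\cdot B=f_3,\qquad h_{B_i}=a_1\delta_{ip}-a_3E_i.
$$
Together with the definition of $a$, these are exactly the equations (\ref{M}), (\ref{F12}). With $F^3=F$, the Gram matrix $g^{ij}$ satisfies
\begin{equation}
g^{ij}\psi_{ij}=-2(\psi_{1p}-f_1\psi_{13}-f_2\psi_{23}-f_3\psi_{33})
\label{g}
\end{equation}
for any symmetric matrix $\psi_{ij}$. So it is non-degenerate if and only if (\ref{hir}) is.

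Assume this, and let $Q$ be the quadric with $\Lambda^+={\rm span}(F^i)$. On $T$ we have $\delta G=a_3\delta F+F^i\delta a_i$, where the self-dual part of $\delta F$ is a linear function of $\delta a$ and the anti-self-dual part is free. If $Q(k)\ne0$, multiplication by $k$ is injective on $\Lambda^+$ and on $\Lambda^-$. Then $k\wedge\delta F=k\wedge\delta G=0$ implies first $\delta a=0$ and then $\delta F=0$. If $Q(k)=0$, these equations have a solution with $\delta a=0$ and $0\ne\delta F\in\Lambda^-$. Hence $\Delta$ is proportional to $Q^2$, and the system is non-birefringent.

As in Step 3, it is integrable if and only if $W^+=0$ on all solutions. By Lemma 1 its solutions are, up to diffeomorphisms, those of the system (\ref{lift}) below. By Theorem 2 it is therefore integrable if and only if $g^{ij}(\nabla\psi)\psi_{ij}=0$ is integrable by hydrodynamic reductions.

By (\ref{g}), the last equation is the $x^3$-derivative of (\ref{hir}), with $\psi=u_3$. Hence the reductions of (\ref{hir}) are governed by the same system (\ref{GT}) for $a_i=u_{i3}$, supplemented by the quadratures $\partial_ru_{ij}=\partial_ra_i\,\partial_ra_j/\partial_ra_3$. The consistency of these quadratures involves only two phases at a time. It is automatic, because the equations for two-component reductions of any non-degenerate Hirota type equation are consistent \cite[Sect.~2]{FHK}. The two equations are thus integrable simultaneously, and Theorem 1 follows.

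\subsection{Dispersionless Lax pairs}

Let $g^{ij}(a_1,a_2,a_3)$ be any non-degenerate symmetric matrix. We compare the three-dimensional equation
\begin{equation}
g^{ij}(\nabla\psi)\,\psi_{ij}=0,
\label{wave}
\end{equation}
whose integrability was studied in \cite{BFT}, with the four-dimensional system
\begin{equation}
dF^i=0,\qquad da_i\wedge F^i=0,\qquad F^i\wedge F^j=g^{ij}(a)\,\nu.
\label{lift}
\end{equation}
Here the unknowns are functions $a_i$, two-forms $F^i$ and a volume form $\nu$.

\begin{theorem}
The conformal structure with $\Lambda^+={\rm span}(F^i)$ satisfies $W^+=0$ on every solution of (\ref{lift}) if and only if (\ref{wave}) is integrable by hydrodynamic reductions. In this case (\ref{lax}) is a Lax pair for (\ref{lift}).
\end{theorem}

\pf{Proof of Theorem 2:}

We show that both properties are equivalent to the vanishing of one function $K$. Let $\phi(\lambda)$ be a quadratic parametrization of the conic $g^{ij}\phi_i\phi_j=0$, and let $\omega(\lambda)=\phi_i(\lambda)F^i$. The values of $\phi$ at any three distinct points are independent. For $\mu\ne\lambda$ define functions $A,\Gamma,C$ of $\lambda,\mu,a$ by
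\begin{equation}
\phi_j(\mu)\frac{\partial\phi(\lambda)}{\partial a_j}=A(\lambda,\mu)\phi(\lambda)+\Gamma(\lambda,\mu)\phi'(\lambda)+C(\lambda,\mu)\phi(\mu).
\label{AGC}
\end{equation}

\noindent{\bf Step 1: the Gibbons--Tsarev system.} For a reduction $a=\nabla\psi=a(R)$ of (\ref{wave}), the differential $dR^r$ is proportional to $\phi_i(\mu^r)dx^i$ for some function $\mu^r(R)$, and $\partial_ra$ is proportional to $\phi(\mu^r)$. Here $\partial_r=\partial/\partial R^r$. The commutativity conditions state that $\partial_s[\phi(\mu^r)]$ is a combination of $\phi(\mu^r)$ and $\phi(\mu^s)$. Together with $\partial_r\partial_sa=\partial_s\partial_ra$, they give, for $r\ne s$,
\begin{equation}
\begin{gathered}
\partial_ra=\sigma_r\phi(\mu^r),\qquad \partial_s\mu^r=-\sigma_s\Gamma(\mu^r,\mu^s),\\
\partial_s\sigma_r=\sigma_r\sigma_s\big(C(\mu^s,\mu^r)-A(\mu^r,\mu^s)\big).
\end{gathered}
\label{GT}
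\end{equation}
This system is consistent for two phases. Integrability of (\ref{wave}) means that it is consistent for three, and hence for any number.

For two phases put
\begin{equation}
\gamma=\sigma_1\Gamma(\lambda,\mu^1)dR^1+\sigma_2\Gamma(\lambda,\mu^2)dR^2.
\label{g2}
\end{equation}
Eliminating derivatives by means of (\ref{GT}), we obtain
\begin{equation}
d\gamma-\gamma\wedge\gamma'=\sigma_1\sigma_2K(\lambda,\mu^1,\mu^2,a)\,dR^1\wedge dR^2,
\label{K}
\end{equation}
where $K$ is determined by $g$ and $\phi$. The dependence of $\mu^3$ on $R^1,R^2$ is governed by $d\mu^3+\gamma|_{\lambda=\mu^3}=0$. So the conditions $[\partial_s,\partial_t]\mu^r=0$, for distinct $r,s,t$, are equivalent to $K\equiv0$.

If they hold, then $[\partial_s,\partial_t]\partial_ra=([\partial_s,\partial_t]\sigma_r)\phi(\mu^r)$. The cyclic sum of the left sides is zero, because $\partial_r\partial_sa=\partial_s\partial_ra$ holds identically. The vectors $\phi(\mu^r),\phi(\mu^s),\phi(\mu^t)$ are independent, so $[\partial_s,\partial_t]\sigma_r=0$. Thus (\ref{wave}) is integrable if and only if $K\equiv0$.

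\medskip
\noindent{\bf Step 2: the form of ${\cal W}$.} Fix distinct constants $\mu_1,\dots,\mu_4$ different from $\lambda$. On any solution of (\ref{lift}) there are unique one-forms $k_r$ such that
\begin{equation}
da=\sum_{r=1}^4\phi(\mu_r)k_r,\qquad k_r\wedge\omega(\mu_r)=0.
\label{dec}
\end{equation}
Indeed, at a point the admissible quadruples $(k_r)$ form an eight-dimensional space, as do the solutions $da$ of $da_i\wedge F^i=0$, and (\ref{dec}) maps the former to the latter. In a quadruple from the kernel, the $k_r$ are non-zero multiples of one covector. This covector lies on two skew lines, so it is zero.

Since $dF^i=0$, the relations (\ref{AGC}) and (\ref{dec}) show that (\ref{gam}) holds with
\begin{equation}
\gamma=\sum_r\Gamma(\lambda,\mu_r)k_r.
\label{g4}
\end{equation}
Call a four-form \emph{quadratic} if it is a combination of the forms $k_r\wedge k_s\wedge F^i$ whose coefficients are functions of $a,\lambda,\mu_1,\dots,\mu_4$, the same for all solutions. We claim that all $dk_r\wedge F^i$ are quadratic.

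Differentiating the first equation (\ref{dec}) shows that $\sum\phi(\mu_r)dk_r$ is a combination of the $k_r\wedge k_s$. Modulo such combinations, $dk_r=c_r\,dk_4$ with $c_r\ne0$. Differentiating the second equation shows that $dk_r\wedge\omega(\mu_r)=k_r\wedge d\omega(\mu_r)$ is quadratic. Hence so is $dk_4\wedge\omega(\mu_r)$ for every $r$. The forms $\omega(\mu_r)$ span $\Lambda^+$, and the claim follows.

By (\ref{W}) and (\ref{g4}), ${\cal W}$ is therefore quadratic. In each term $k_r\wedge k_s\wedge F^i$, expand $F^i$ in the basis $\omega(\mu_r),\omega(\mu_s),\omega(\lambda)$. This gives
\begin{equation}
{\cal W}=\sum_{r<s}K_{rs}\,k_r\wedge k_s\wedge\omega(\lambda),
\label{WK}
\end{equation}
where the functions $K_{rs}(a,\lambda,\mu_1,\dots,\mu_4)$ are the same for all solutions.

\medskip
\noindent{\bf Step 3: identification of $K_{rs}$.} We evaluate (\ref{WK}) on solutions with a symmetry, constructed in the spirit of \cite{JT,LeB}. Let $\psi(x^1,x^2,x^3)$ solve (\ref{wave}). Put $a=\nabla\psi$ and $\upsilon=dx^1\wedge dx^2\wedge dx^3$, and let $\upsilon_i$ be the contraction of $\upsilon$ with $\partial_{x^i}$. Choose a non-vanishing solution $\rho$ of the linear equation $(\rho g^{ij})_{x^ix^j}=0$. Then there is a one-form $b$ with $db=(\rho g^{ij})_{x^j}\upsilon_i$. The forms
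$$
F^i=dx^i\wedge(dx^4+b)+\rho g^{ij}\upsilon_j
$$
satisfy
$$
dF^i=0,\qquad da_i\wedge F^i=\rho g^{ij}\psi_{ij}\upsilon=0,\qquad F^i\wedge F^j=2\rho g^{ij}\upsilon\wedge dx^4,
$$
so they solve (\ref{lift}).

Now take for $\psi$ a two-phase solution such that, at some point $o$, the value of $a$ is prescribed, $\mu^1=\mu_r$, $\mu^2=\mu_s$ and $\sigma_1\sigma_2\,dR^1\wedge dR^2\ne0$. Since $dR^1$ is proportional to the null covector $\phi_i(\mu^1)dx^i$, we have $dR^1\wedge\omega(\mu^1)=0$, and similarly for $R^2$. The pointwise calculation which gave (\ref{g4}) shows that (\ref{g2}) satisfies (\ref{gam}) near $o$.

At $o$ we have $k_r=\sigma_1dR^1$ and $k_s=\sigma_2dR^2$, while the other two forms in (\ref{dec}) vanish. Moreover, $k_r\wedge k_s\wedge\omega(\lambda)$ is a non-zero multiple of $\det(\phi(\mu_r),\phi(\mu_s),\phi(\lambda))\,\upsilon\wedge dx^4\neq0$. Comparing (\ref{K}) with (\ref{WK}), we find
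$$
K_{rs}=K(\lambda,\mu_r,\mu_s,a).
$$
If $K\equiv0$, then ${\cal W}=0$ on all solutions by (\ref{WK}). If $K\not\equiv0$, then ${\cal W}\ne0$ on one of the solutions just constructed. Theorem 2 is proved.

\medskip
\noindent{\bf Example.} The dKP equation $u_{11}=u_{23}-u_{33}^2/2$ gives the rational density
$$
h=B_1D_1+D_2-c\,(B_1^2+B_2)-\tfrac12c^2,\qquad c=D_3/B_3.
$$
Here $\phi=(\lambda,\lambda^2+c,1)$, and one can take $\gamma=c_ydx-c_tdz$. The Lax pair is
\begin{align*}
L_1&=\partial_x+B_3\partial_t+(\lambda-B_1)\partial_y-c_y\partial_\lambda,\\
L_2&=\partial_z-(\lambda+B_1)\partial_t+\frac{B_1^2+B_2+c}{B_3}\,\partial_y+c_t\partial_\lambda,
\end{align*}
which is that of \cite{Dun} in the present variables.

\subsection{Hydrodynamic reductions}

\begin{theorem}
Let (\ref{hir}) be non-degenerate. For every $N$, the system with density (\ref{h}) has $N$-component hydrodynamic reductions depending on $2N$ arbitrary functions of one variable. It cannot be linearized by a point transformation. It is not triangular unless the Hessian matrix of $f$ is proportional to $g^{ij}$.
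\end{theorem}

\pf{Proof:}

Fix any constant value of $a$. The system reduces to $dF=0$, with constant $\la F,F^1\ra$, $\la F,F^2\ra$ and $\la F,F\ra$. Subtract from $F$ a suitable constant combination of $F^1,F^2$. For $p=2$ this makes $\la F,F^1\ra=\la F,F^2\ra=0$, and for $p=1$ it makes $\la F,F^1\ra=\la F,F\ra=0$. The remaining constant is non-zero because $\det g\ne0$. These are the first and second heavenly equations \cite{Ple}, the components of $F$ being functions of the second derivatives of the potential. Both have $N$-component reductions depending on $2N$ functions of one variable \cite{FP,FK}, and these are reductions of (\ref{max}).

For a linear system, the characteristic conformal structure is the same on all solutions. Here it is flat on constant solutions and curved on suitable heavenly ones, which excludes linearization.

Finally, let $\alpha_1F+\alpha_2G$ be a non-zero constant combination of rank three on $M$. Its differential is $(\alpha_1+\alpha_2a_3)\delta F+\alpha_2F^i\delta a_i$. The anti-self-dual part already has rank three and is independent of $\delta a$, so the self-dual part must vanish. By (\ref{M}) we have $\la\delta F,F^i\ra=f_{ij}\delta a_j$, and hence $(\alpha_1+\alpha_2a_3)f_{ij}+\alpha_2g^{ij}=0$. This completes the proof.

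\medskip
Thus the systems of Theorem 1 are also integrable in the sense of \cite{FMS}. Note that Theorem 3 does not require (\ref{hir}) to be integrable: for a double quadric it is the Lax pair that selects $f$.

\section{An integrable Hamiltonian in $3+1$ dimensions: four-component case}

Consider the operator
$$
P_x(v,m)=\begin{pmatrix}0&\partial_x+v\partial_z-v_z\\ \partial_x+v\partial_z+2v_z&-2m\partial_z-m_z\end{pmatrix},
$$
and let $P_y$ be obtained from it by replacing $\partial_x$ with $\partial_y$. This is the known non-constant two-component Hamiltonian operator in two dimensions, see \cite{FLS}. For ${\bf u}=(v,m,w,n)$ we take
$$
P=P_x(v,m)\oplus P_y(w,n),\qquad h=-(vn+wm).
$$
The system ${\bf u}_t+Ph_{\bf u}=0$ reads
\begin{equation}
\begin{aligned}
v_t&=w_x+vw_z-wv_z,&\quad m_t&=n_x+vn_z+2nv_z-wm_z-2mw_z,\\
w_t&=v_y-vw_z+wv_z,& n_t&=m_y-vn_z-2nv_z+wm_z+2mw_z.
\end{aligned}
\label{four}
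\end{equation}

\begin{theorem}
The operator $P$ is Hamiltonian and non-degenerate. The system (\ref{four}) is equivalent to the commutativity of two vector fields with a spectral parameter, and it has $N$-component hydrodynamic reductions depending on $2N$ functions of one variable. Its dispersion relation is a double non-degenerate quadric. No change of the dependent variables makes it linear or splits it into independent subsystems.
\end{theorem}

\pf{Proof:}

Introduce an auxiliary variable $q$ and the vector fields
$$
X=v\partial_z+(m-2qv_z)\partial_q,\qquad Y=w\partial_z+(n-2qw_z)\partial_q.
$$
Such fields form a Lie algebra: $[X,Y]$ corresponds to the pair
$$
(vw_z-wv_z,\ \ vn_z+2nv_z-wm_z-2mw_z).
$$
This is the algebra of vector fields on a line extended by its dual, whose loop version was used in $2+1$ dimensions in \cite{OR}. Integration by parts shows that the form $(X,Y)=\int(vn+wm)\,dx\,dy\,dz$ is invariant. The operator $P_x$ represents $\partial_x+{\rm ad}_X$, that is, the Lie--Poisson structure shifted by the cocycle $(X,Y_x)$. Hence $P_x$, $P_y$ and $P$ are Hamiltonian. On a covector $\tau dt+k_1dx+k_2dy+k_3dz$, the symbol of $P$ has determinant $(k_1+vk_3)^2(k_2+wk_3)^2\not\equiv0$.

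The system (\ref{four}) is the same as
$$
X_t=Y_x+[X,Y],\qquad Y_t=X_y-[X,Y],
$$
a form of the integrable chiral model \cite{Ward}. It is equivalent to the vanishing, for all $\lambda$, of
\begin{multline*}
\big[\partial_t+Y+\lambda(\partial_t-\partial_y),\ \partial_x+X+\lambda(\partial_x-\partial_t)\big]\\
=X_t-Y_x-[X,Y]+\lambda(X_t+Y_t-X_y-Y_x).
\end{multline*}

For $m=n=0$ we obtain the travelling wave reduction $\partial_{t'}=\partial_t$, $\partial_{z'}=\partial_z$ of the six-dimensional system
$$
v_t=w_x+vw_z-wv_z,\qquad w_{t'}=v_y-vw_{z'}+wv_{z'}.
$$
By \cite[Sect.~3]{FK}, the $N$-component reductions of the latter depend on $4N$ functions. The characteristic speeds of all flows of a reduction solve one linear system, and are determined by their values on the coordinate axes. Each of our two constraints therefore removes $N$ functions, leaving $2N$.

The symbol of (\ref{four}) is given by the equations
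\begin{align*}
(\tau+wk_3)\delta v-(k_1+vk_3)\delta w&=0,&(\tau+wk_3)\delta m-(k_1+vk_3)\delta n&=S,\\
(\tau+vk_3)\delta w-(k_2+wk_3)\delta v&=0,&(\tau+vk_3)\delta n-(k_2+wk_3)\delta m&=-S,
\end{align*}
where $S=2k_3(n\,\delta v-m\,\delta w)$. Its determinant is $Q^2$, with
$$
Q=(\tau+vk_3)(\tau+wk_3)-(k_1+vk_3)(k_2+wk_3).
$$
This form has rank four for $v\ne w$. It depends on the fields, so no change of the dependent variables makes the system linear.

On $Q=0$ the two equations on the right imply $(\tau-k_1)S=0$. At a generic point this forces $\delta v=\delta w=0$, so the kernel of the symbol is one-dimensional. If the system split into two independent subsystems, both would have determinant $Q$, and the kernel would be at least two-dimensional. Theorem 4 is proved.

\section{Concluding remarks}

The conjecture of \cite{FMS} fails both for constant and for non-degenerate brackets. Our two constructions are complementary. The systems of Sect.~4 are in general not triangular, but their bracket is degenerate and their Lax pairs require ${\rm div}\,B={\rm div}\,D=0$. The system of Sect.~5 has a non-degenerate bracket and no constraints, but its equations for $v,w$ form a closed subsystem. The following problems are not settled here:

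\noindent --- Decide whether there is an example which has a non-degenerate bracket and no closed subsystem.

\noindent --- Extend Theorem 1 to birefringent systems (\ref{max}).

\noindent --- Study the anti-self-dual conformal structures which correspond to the densities expressed via theta functions.

\end{document}
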